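\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\title{Planar Fronts Stay Flat for All Time under Non-Localised Noise\\ in Dimensions Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent A planar bistable front on $\R^d$, $d\ge4$, is shown to remain flat for all time under small multiplicative noise that is white in time and statistically homogeneous along the front. There is a deterministic speed $c_\sigma$ such that the mean square distance between the front and the plane $x=c_\sigma t$ is bounded uniformly in time, and this bound vanishes with the noise strength. The solution converges to a stationary random planar wave, as do its transversally localised perturbations. The equation is scalar, and the noise is independent of the longitudinal coordinate and switched off near the two rest states. The proof is an induction on scales, based on the fact that the solution map obeys Taylor expansions whose constants grow only logarithmically with time.
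\end{abstract}

\section{Introduction}
We study planar travelling fronts of the stochastic reaction-diffusion equation
\begin{equation}\label{spde}
\dd u=[\Delta u+f(u)]\,\dd t+\sigma g(u)\,\dd W(y,t),\qquad (x,y)\in\R\times\R^{d-1}.
\end{equation}
The nonlinearity $f$ is bistable, so for $\sigma=0$ there is a wave $\Phi_0(x-c_0t)$. The noise is white in time, and smooth and stationary in $y$. It acts with the same strength along the entire front.

Van den Bosch and Hupkes \cite{BH25} considered systems driven by noise that is localised in $y$. They proved that the wave persists for times that are polynomial in $1/\sigma$ when $d\le4$, and exponential in a power of $1/\sigma$ when $d\ge5$. Two questions remain. Can a planar front withstand noise that is not localised? Can it be stable for all time? For \eqref{spde} with $d\ge4$, the answer to both is yes.

\begin{theorem}[see \S\ref{sec:main}]\label{thm:intro}
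Let $d\ge4$ and assume \textnormal{(Hf)} and \textnormal{(HgQ)} below. For all small $\sigma$ there is a speed $c_\sigma$ such that the solution with $u(\cdot,0)=\Phi_0$ satisfies
\[
\lim_{\sigma\to0}\ \sup_{t\ge0,\ y\in\R^{d-1}}\ \E\sup_{x\in\R}|u(x,y,t)-\Phi_0(x-c_\sigma t)|^2=0 .
\]
For fixed small $\sigma$, the profile $u(x+c_\sigma t,y,t)$ approaches a random wave that is stationary in $(y,t)$.
\end{theorem}

The solution is compared with a rigid plane. No random phase, global or local, is subtracted. The estimate is local in $y$, because at any given time the noise is large somewhere along the front.

\paragraph{Deterministic setting} Stability under localised perturbations was proved in \cite{Xin,LX} for scalar equations and by Kapitula \cite{Kap} for systems. Under non-localised perturbations the position of the front follows a viscous Hamilton--Jacobi equation; see \cite{RR,MN} for scalar equations and \cite{dRvW} for systems. Theorem \ref{thm:intro} is a counterpart of Kapitula's theorem for a perturbation that is renewed at all times and places.

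\paragraph{Stochastic setting} On the line and on cylinders, waves are known to persist for exponentially long times, provided that a random global phase is tracked \cite{HH,BH24}. On $\R^d$ one expects the local phase $\vartheta(y,t)$ to follow, approximately, the KPZ equation \cite{KPZ}
\[
\partial_t\vartheta=c+\Delta_y\vartheta+\tfrac12c_0|\nabla_y\vartheta|^2+\sigma\,(\text{noise}).
\]
Its linear part has variance of order $\sigma^2\int_0^t(1+s)^{-(d-1)/2}\dd s$, which is bounded exactly when $d\ge4$. For the KPZ equation with weak smooth noise, and for directed polymers, the corresponding flat phase is well understood \cite{IS,Bol,MU,DGRZ}. Those results use the Cole--Hopf transform, which makes the problem linear.

Equation \eqref{spde} has no such transform. The error in any phase reduction is stationary in time, so it eventually dominates however small it is. The speed is also unknown, and no closed form for it is available to build barriers. Finally, the solution is far from any translate of $\Phi_0$ on a set of positive density.

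\paragraph{Induction on scales} We propagate four estimates from shorter to longer durations. Two ingredients make this possible.

The first is Proposition \ref{prop:taylor}. The displacement between two solutions solves an equation without noise, whose nonlinearity is at least quadratic in derivatives. An energy identity then bounds the first Taylor remainders of the solution map over a time $T$ by powers of $\log T$. Estimates at a moderate amplitude can thus be transferred to arbitrarily small amplitudes. This yields diffusive decay for the influence of the noise, and hence concentration.

The second is Lemma \ref{lem:barrier}. It builds Cole--Hopf barriers that tolerate a number of failures of the estimates at shorter durations. It restores the probability that is lost in union bounds, and it shows that large defects heal.

The overall scheme follows the renormalisation arguments for diffusions in random media in \cite{BK,SZ}. Testing a monotone scheme on quadratic polynomials goes back to \cite{BS}. The energy identity is an analogue of the BMO estimates for quadratic backward SDEs \cite{AIR}, and the interplay between homogenisation and linearisation is in the spirit of \cite{AFK}.

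\paragraph{Outlook} Our setting is narrower than that of \cite{BH25} in three respects. The equation is scalar, since we use the comparison principle. The noise does not depend on $x$, since we use that translates of solutions are solutions. The coefficient $g$ vanishes near the rest states, which simplifies the treatment of the tails of the front. We do not know how to remove the first two restrictions. We expect that the front roughens when $d=2,3$, but we do not prove this.

\paragraph{Organisation} The assumptions, the main theorem and the induction hypothesis are stated in \S\ref{sec:main}. Pathwise estimates and Taylor expansions are proved in \S\ref{sec:path} and \S\ref{sec:taylor}. The induction step occupies \S\ref{sec:barrier}--\S\ref{sec:linear} and is completed in \S\ref{sec:stab}, where we also prove the main theorem.

\section{Main results}\label{sec:main}
Throughout, $m=d-1\ge3$ and $\square=[-1,1]^m$.

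\subsection{Assumptions}
\begin{itemize}
\item[(Hf)] We have $f\in C^\infty(\R)$, $f(0)=f(1)=0$, $f'(0)<0$ and $f'(1)<0$, and $f$ has exactly one zero in $(0,1)$.
\item[(HgQ)] We have $g\in C_c^\infty(0,1)$ and $W=\rho*\mathcal W$. Here $\rho\in C_c^\infty(\R^m)$ is radial and $\mathcal W$ is a two-sided cylindrical Wiener process on $L^2(\R^m)$.
\end{itemize}
We recall the following consequences of (Hf) from \cite{FM,Sat}. There is a wave $(\Phi_0,c_0)$ with $\Phi_0'<0$, $\Phi_0(-\infty)=1$, $\Phi_0(\infty)=0$ and $\Phi_0''/\Phi_0'$ bounded. The speed $c_0$ may have any sign or vanish. In one dimension, every solution in $[0,1]$ whose initial limits are $1$ and $0$ converges uniformly and exponentially to a translate of the wave. The linearised one-dimensional semigroup converges exponentially in the supremum norm to a projection onto $\Phi_0'$.

Fix $\delta_0,\beta_0>0$ such that $g=0$ and $f'\le-2\beta_0$ within distance $3\delta_0$ of $\{0,1\}$. For a profile $v$ and a function or constant $\phi$, write
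\[
(v\oplus\phi)(x,y)=v(x-\phi(y),y),\qquad \vartheta[v](y)=\int_\R\big(v(x,y)-\Phi_0(x)\big)\,\dd x .
\]
Thus $\vartheta[v]$ is the local phase of $v$. Put
\[
\Psi_+(x)=\min\{1,e^{-\lambda x}\},\qquad\Psi_-(x)=(1-e^{\lambda x})_+,\qquad\mathcal D=\{\Psi_-,\Phi_0,\Psi_+\}.
\]
A continuous profile $v$ is \emph{front-like} if $\Psi_-\oplus(-L)\le v\le\Psi_+\oplus L$ for some constant $L$. We fix $\lambda>0$ so small that $\Phi_0$ is front-like and $4\lambda^2+2\lambda(|c_0|+1)\le\beta_0$.

\subsection{Stability for all time}
\begin{theorem}[see \S\ref{sec:stab}]\label{thm:main}
Assume \textnormal{(Hf)} and \textnormal{(HgQ)}, and let $d\ge4$. There are $\sigma_0,\alpha_0>0$ such that for $0<\sigma\le\sigma_0$ there exist $c_\sigma\in\R$ and an adapted random field $U$ with the following properties.
\begin{enumerate}
\item[(i)] The function $U(x-c_\sigma t,y,t)$ solves \eqref{spde} for all $t\in\R$. The field $U$ is non-increasing in $x$ with limits $1$ and $0$, and its law is invariant under translations of $(y,t)$.
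\item[(ii)] Let $u(\cdot,0)$ be front-like and equal to $\Phi_0$ for large $|y|$. Then for all large $t$ and all $y$,
\[
\PP\Big(\sup_x|u(x+c_\sigma t,y,t)-U(x,y,t)|>t^{-\alpha_0}\Big)\le t^{-2}.
\]
\item[(iii)] For every front-like initial condition, $\sup_{t\ge0,\,y}\E\,|\vartheta[u(t)](y)-c_\sigma t|^2<\infty$.
\item[(iv)] As $\sigma\to0$ we have $c_\sigma\to c_0$, and the solution with $u(\cdot,0)=\Phi_0$ satisfies
\[
\sup_{t\ge0,\,y}\E\Big[\sup_x|u(x,y,t)-\Phi_0(x-c_\sigma t)|^2+|\vartheta[u(t)](y)-c_\sigma t|^2\Big]\to0 .
\]
\end{enumerate}
\end{theorem}

\subsection{The induction hypothesis}
We also consider \eqref{spde} with $y$ in a large torus of integer side $R$. The solution operator is denoted by $\cS_{s,t}$. For $D\in\mathcal D$, let $\fm_D(t)=\E\,\vartheta[\cS_{0,t}D](0)$, computed on $\R^m$. Set
\[
\alpha=\frac1{100},\quad\kappa=\frac1{10^4m},\quad a=\frac{\alpha\kappa}{60},\quad b=\frac a{200},\quad\beta=\frac b{20},\quad p=\frac{20(2m+10)}\kappa ,
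\]
and $\mu_*=1+\sup|\Phi_0''/\Phi_0'|$. We further put
\[
\mu_t=\mu_*-t^{-b},\qquad\varepsilon_t=\exp(-(\log t)^k),\qquad\gamma_t=\gamma\big(1+1/\log(t+3)\big).
\]
The integer $k$ is fixed in \S\ref{sec:path}, and $\gamma$ is a large constant. We call $\tilde v$ \emph{$(e,\varepsilon)$-close} to $v$ if
\[
v\oplus(-e)-\varepsilon\le\tilde v\le v\oplus e+\varepsilon.
\]
The following statements for a duration $t$ refer to every torus with $R\ge(20t)^2$. The first two refer to $\R^m$ as well.

\begin{itemize}
\item[(P0)] \emph{Tails.} Let $H(t)$ be the least $h\ge0$ such that, for $y\in\square$,
\[
\cS_{0,t}\Psi_+\le\Psi_+\oplus(\fm_{\Phi_0}(t)+h),\qquad\cS_{0,t}\Psi_-\ge\Psi_-\oplus(\fm_{\Phi_0}(t)-h).
\]
Then $\E e^{\gamma_tH(t)}\le C_\gamma(1+t)^{20m}$.

\item[(P1)] \emph{Loss of memory.} Let $0\le r\le t$ and $D,D'\in\mathcal D$, and put $\Gamma(t)=\fm_D(t+r)-\fm_{D'}(t)$. Then $|\Gamma(t')-\Gamma(t)|\le t^{-\alpha}$ for $t\le t'\le2t$. With probability at least $1-t^{-p}$, the profile $\cS_{-r,t}D$ is $(t^{-\alpha},\varepsilon_t)$-close to $(\cS_{0,t}D')\oplus\Gamma(t)$ for $y\in\square$.

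\item[(P2)] \emph{Consistency.} There is $\nu_t$ with $|\nu_t-1|\le\frac12-t^{-b}$ such that the following holds with probability at least $1-t^{-p}$. Let $K\in[t^{3b},t]$, and let $\phi$ have oscillation at most $\log^2t$ and satisfy $|\nabla^j\phi|\le(K\sqrt t)^{-j}$ for $j=1,2,3$. Then for $y\in\square$,
\[
\cS_{0,t}(\Psi_+\oplus\phi)\le(\cS_{0,t}\Psi_+)\oplus\big(\phi+t\nu_t\Delta\phi+t\mu_t|\nabla\phi|^2+t^{4b}K^{-3}+t^{-\alpha}\big)+\varepsilon_t .
\]
The mirror image of this statement under $(u,x)\mapsto(1-u,-x)$ also holds, with its own $\nu_t$.

\item[(P3)] \emph{Smoothing.} Let $u=\cS_{0,\cdot}\Psi_+$ and $\eta=t^{-2\beta}$. With probability at least $1-t^{-p}$, for every continuous $v$ that is $(\eta,0)$-close to $u(t/2)$ there is a constant $L$ such that $\cS_{t/2,t}v$ is $(\eta t^{-\beta},\varepsilon_t)$-close to $u(t)\oplus L$ for $|y|\le t^{1/4}$.
\end{itemize}

\begin{proposition}[see \S\ref{sec:stab}]\label{prop:ind}
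There are $\gamma,C_\gamma,t_0,\sigma_0>0$ such that for $\sigma\le\sigma_0$, statement \textnormal{(P0)} holds for all $t\ge0$ and \textnormal{(P1)--(P3)} hold for all $t\ge t_0$.
\end{proposition}

The mirror symmetry preserves our assumptions and exchanges $\Psi_+$ and $\Psi_-$. We use it without further comment to turn upper bounds into lower bounds.

\section{Pathwise estimates}\label{sec:path}
Let $\varphi_w$ be the flow of the vector field $g$ at time $w$. On a time window starting at $s$, put $w=\sigma(W(t)-W(s))$ and $u=\varphi_w(v)$, as in \cite{Doss,Sus}. With $q_0=\|\rho\|_{L^2}^2$, It\^o's formula gives
\begin{equation}\label{ds}
\partial_tv=\Delta v+\frac{\varphi_w''}{\varphi_w'}|\nabla v|^2+2g'(u)\nabla w\cdot\nabla v+\frac{f(u)+g(u)\Delta w+gg'(u)\big(|\nabla w|^2-\frac12\sigma^2q_0\big)}{\varphi_w'} .
\end{equation}
On a torus this defines $\cS_{s,t}$ pathwise, for all continuous data at once. The operator $\cS_{s,t}$ preserves order and commutes with translations in $x$. It therefore preserves monotonicity in $x$ and $(e,0)$-closeness.

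\begin{lemma}\label{lem:mom}
Let $u,u'$ be It\^o solutions with the same datum in $\mathcal D$, and let
\[
X=\sup_{x\in\R,\,y\in\square}e^{\lambda|x|}|u-u'|(t).
\]
If $u'$ is driven by a periodised or truncated noise that agrees with $W$ for $|y|\le\varrho$, then $\|X\|_{L^q}\le e^{C_q(1+t)-\varrho}$. If $u'$ is the solution with $\sigma=0$, then $\|X\|_{L^q}\le\sigma e^{C_q(1+t)}$.
\end{lemma}
\begin{proof}
The mild formulation and the Burkholder and Gronwall inequalities give $\|\min\{u,1-u\}\|_{L^q}\le e^{C_q(1+t)-\lambda|x|}$. Since $|g(u)|\le Cu^2(1-u)^2$, the source in the equation for $u-u'$ decays like $e^{-2\lambda|x|}$. The same inequalities bound $u-u'$ and its increments, now with the weight $e^{-2\lambda|x|}$, multiplied by $e^{|y|-\varrho}$ in the first case. Apply Kolmogorov's criterion on unit cubes and sum over $x$.
\end{proof}

From now on $T$ is large, time runs over $[0,T]$, and the torus has side $T^2$. We omit integer parts. The letter $\Lambda$ denotes a power of $\log T$ that may change from line to line. Constants never depend on $T$ or on $\sigma\le1$. We write $\tau\asymp r$ if $r/C\le\tau\le Cr$.

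Fix a large integer $J$, depending only on $m$. Let $\mathcal N$ be the event that
\[
\|W(t)-W(s)\|_{C^{J+4}}\le(\log T)^3|t-s|^{1/4}\qquad\text{whenever }|t-s|\le1 .
\]
Gaussian tail bounds give $\PP(\mathcal N^c)\le\exp(-\log^5T)$. All pathwise statements below assume $\mathcal N$.

\begin{lemma}\label{lem:speed}
Solutions with values in $[0,1]$ have the following properties.
\begin{enumerate}
\item[(i)] Their spatial derivatives up to order $J+2$ are bounded by $\Lambda$ from half a time unit after the start.
\item[(ii)] Suppose that $\tilde u(s)\le u(s)$ on $\R\times B(y,\varrho)$, and that both solutions are driven by $W$ there. Then $\tilde u(t)\le u(t)+e^{\Lambda(1+t-s)-\varrho}$ on $\R\times\{y\}$.
\item[(iii)] The quantities $\sup e^{\lambda x}u$ and $\sup e^{-\lambda x}(1-u)$ grow by at most a factor $e^\Lambda$ per unit time.
\end{enumerate}
\end{lemma}
\begin{proof}
Use windows of length $(\log T)^{-12}$, on which $\|w\|_{C^{J+4}}\le1$. Interior estimates for bounded solutions of \eqref{ds} give $|\nabla v|\le C(t-s)^{-1/2}$ \cite[Ch.~V]{LSU}, and bootstrapping gives (i).

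The difference of two solutions of \eqref{ds} solves a linear equation. Since $\varphi_w''$ and $\varphi_w'''$ are $O(|w|)$, its lower order coefficients are bounded by $\Lambda(t-s)^{-3/4}$, which is integrable. Compare with exponentials in $y$ for (ii) and in $x$ for (iii). A bounded factor is lost at the end of each window.
\end{proof}

Fix $c$ with $|c-c_0|\le1$, and write $\xi=x-ct$ and $\psi=-\partial_xu$. A solution is \emph{confined} if it is non-increasing in $x$ and lies between $\Psi_-\oplus(ct-\log^3T)$ and $\Psi_+\oplus(ct+\log^3T)$ at integer times. The \emph{zone} is the set $|\xi|\le3\log^kT$.

\begin{lemma}\label{lem:psi}
Let $u$ be confined on $[s-1,t]$. There is a power $\Lambda_0$ of $\log T$, independent of $k$, such that on $[s,t]$
\[
e^{-\Lambda_0(1+\xi^2)}\le\psi\le e^{\Lambda_0-\lambda|\xi|}.
\]
In a neighbourhood of the zone, $|\nabla^j\log\psi|\le\Lambda$ for $1\le j\le J$. The lower bound on $\psi$ also holds from time $s$ onwards for $\cS_{s,\cdot}(u(s)\oplus\phi)$, if $|\phi|\le\log^2T$ and $|\nabla\phi|\le1$.
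\end{lemma}
\begin{proof}
By Lemma \ref{lem:speed}(iii), the confinement holds at all real times with $\log^3T$ replaced by $\Lambda$. Interior estimates give the upper bound.

On each line $\R\times\{y\}$ we have $\psi\ge1/\Lambda$ at some point with $|\xi|\le\Lambda$, and hence on a ball of radius $1/\Lambda$. During the next window, $-\partial_xv$ is a positive solution of a linear equation whose coefficients and their derivatives are bounded by $\Lambda$. The Gaussian lower bound for this equation gives the lower bound on $\psi$. It also propagates that bound from the initial time, which proves the last claim.

Near the zone, $F=\log(-\partial_xv)$ is therefore bounded by $\Lambda$. Bernstein's method, applied to $G=|\nabla F|^2/(1+\sup F-F)^2$ as in \cite{SouZ}, gives $|\nabla F|\le\Lambda$. Indeed, the drift and the potential only add a transport term and terms of size $\Lambda(1+G)$, which are absorbed by the good term $G^2$. Now $F$ solves the heat equation with a right-hand side bounded by $\Lambda$, and the higher derivatives follow by bootstrapping.
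\end{proof}

Let $E_{s,t}$ denote the propagator of the linearisation around $u$. It is positive, and $E_{s,t}\psi(s)=\psi(t)$.

\begin{lemma}\label{lem:abs}
Let $u$ be one of the solutions in Lemma \ref{lem:psi}. There is a power $\Lambda_1$ of $\log T$, independent of $k$, with the following property. If $\varepsilon\le e^{-2\Lambda_1}$ and $\tilde u(s)\le u(s)+\varepsilon$, then
\[
\tilde u(t)\le u(t)\oplus(e^{\Lambda_1}\varepsilon)+\varepsilon e^{-\beta_0(t-s)} .
\]
Without the decaying factor, the same holds in a cylinder $\R\times B$ if $\tilde u\le u+\varepsilon$ on its parabolic boundary. Moreover, $|\delta|\le\varepsilon$ implies $|E_{s,t}\delta|\le e^{\Lambda_1}\varepsilon\psi+\varepsilon$.
\end{lemma}
\begin{proof}
We adapt the barrier of \cite{FM}. Let $\zeta$ be a smooth cut-off that equals $1$ within distance $\delta_0$ of $\{0,1\}$ and vanishes beyond distance $2\delta_0$. Consider $\hat u=u+\varepsilon(t)\zeta(u)$, translated by $L(t)$. Here $\varepsilon(t)$ is either $\varepsilon e^{-\beta_0(t-s)}$ or $\varepsilon$. We have $g(\hat u)=g(u)$ and $\zeta'(u)g(u)=0$, so the noise leaves no residual. The remaining residual is
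\[
\dot L\psi(1+\varepsilon\zeta')+\dot\varepsilon\zeta+\varepsilon(\zeta'f-\zeta''|\nabla u|^2)+f(u)-f(u+\varepsilon\zeta).
\]
It is non-negative where $u$ is within $\delta_0$ of a rest state. Elsewhere $\psi\ge e^{-\Lambda}$, so it suffices to take $L(s)$ and $\dot L$ equal to $e^{2\Lambda}\varepsilon$. For the linear equation, use $L(t)\psi+\varepsilon\zeta(u)$.
\end{proof}

\paragraph{Negligible errors} Fix $k$ so that $\log^kT\ge(\Lambda_0+\Lambda_1)\log T$. A quantity is \emph{negligible} if it is at most $\exp(-c'\log^kT)$ for some constant $c'>0$. Examples are $\varepsilon_t$ when $t$ is a power of $T$, and $\psi$ when $|\xi|\ge\log^kT$.

From now on, \emph{inequalities between functions of $(x,y)$ hold up to a negligible additive error, unless they are called exact.} We say that $\tilde v$ is \emph{within $e$} of $v$ if $v\oplus(-e)\le\tilde v\le v\oplus e$ in this sense. By Lemma \ref{lem:abs}, comparison with a confined solution remains valid, at the price of a negligible translation. We absorb such translations into error terms that are powers of $T$. The additive error does not grow, so polynomially many comparisons only add these errors up.

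We record three consequences. First, Lemma \ref{lem:speed}(ii) and monotonicity in $x$ show that
\begin{equation}\label{ball}
\cS_{s,t}(v\oplus\phi)\ \text{ is within }\ \Lambda(1+t-s)\|\nabla\phi\|_\infty\ \text{ of }\ (\cS_{s,t}v)\oplus\phi
\end{equation}
for monotone $v$. Second, Lemma \ref{lem:psi} gives $u\oplus\eta=u+\eta\psi+O(\Lambda\eta^2\psi)$ when $|\eta|\le1/\Lambda$.

Third, negligible errors can be removed by \emph{waiting}. Suppose that $\tilde u\le u\oplus\phi$ on $\R\times B(y,T^{1/100})$ at time $t-T^{1/200}$, where $u$ is confined and $|\nabla\phi|\le T^{-1/4}$. Then Lemmas \ref{lem:speed}(ii) and \ref{lem:abs} give the exact bound
\begin{equation}\label{wait}
\tilde u(t)\le u(t)\oplus(\phi+T^{-1/5})+\exp(-T^{1/300})\qquad\text{on }\R\times(y+\square).
\end{equation}

\section{Taylor expansions of the solution map}\label{sec:taylor}
Call $\delta$ \emph{regular of size $\eta$} if it agrees, up to a negligible error, with a function supported in the zone that satisfies $|\nabla^j\delta|\le\eta\psi$ exactly for $j\le J$.

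\begin{proposition}\label{prop:taylor}
Let $u$ be confined on $[s-1,t]$, and let $T^{-C}\le\eta\le T^{-\kappa\beta}$.
\begin{enumerate}
\item[(i)] Let $\delta$ solve the linearised equation, or be the difference between another solution and $u$. If $|\delta(s)|\le\eta\psi$, then $\delta(s+1)$ is regular of size $\Lambda\eta$.
\item[(ii)] If $\delta$ is regular of size $\eta$ at time $s$, then
\[
|\cS_{s,t}(u(s)+\delta)-u(t)-E_{s,t}\delta|\le\Lambda\eta^2\psi(t).
\]
\item[(iii)] There are a linear form $P$ and a quadratic form $Q$ on $C^J$, with norms at most $\Lambda$, such that for all $\phi(y)$ with $\|\phi\|_{C^J}\le\eta$,
\[
\vartheta[\cS_{s,t}(u(s)\oplus\phi)](0)=\vartheta[u(t)](0)+P\phi+Q(\phi)+O(\Lambda\eta^3).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: regularity.} In (i) we may truncate the data, by Lemma \ref{lem:abs}. Then either $|\delta|\le\eta\psi$ holds exactly, or the second solution lies exactly between $u\oplus(\pm2\eta)$. These bounds persist in time. By Lemma \ref{lem:psi}, $\psi$ varies by a bounded factor on parabolic cylinders of radius $1/\Lambda$ in the zone. Interior estimates on such cylinders prove (i).

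Let $\tilde u$ be the perturbed solution in (ii) or (iii). The same argument, now up to the initial time, gives $|\nabla^j(\tilde u-u)|\le\Lambda\eta\psi$ in the zone at all times, for $j\le J-2$.

\emph{Step 2: the displacement.} Define $h$ in the zone by $\tilde u(x+h,y,t)=u(x,y,t)$. Then
\[
(\tilde u-u)(x+h,y)=\int_0^h\psi(x+r,y)\,\dd r .
\]
Divide by $\psi$ and apply the implicit function theorem. This gives $|\nabla^jh|\le\Lambda\eta$ and $h=(\tilde u-u)/\psi+O(\Lambda\eta^2)$.

Since $W$ does not depend on $x$, the two solutions receive the same noise at corresponding points. The noise cancels, and the chain rule gives $(\partial_t-\mathcal A)h=\mathcal R(h)$, where
\[
\mathcal A=\Delta+2\nabla\log\psi\cdot\nabla,\qquad
\mathcal R(h)=-\frac{|\nabla h|^2\,\partial_x\log\psi+2\nabla h\cdot\nabla h_x}{1+h_x}+\frac{h_{xx}|\nabla h|^2}{(1+h_x)^2}.
\]
Every term of $\mathcal R$ contains at least two differentiated factors of $h$. Hence
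\begin{equation}\label{Rb}
|\nabla^j\mathcal R(h)|\le\Lambda\sum_{1\le i\le j+2}|\nabla^ih|^2 .
\end{equation}

\emph{Step 3: energy bounds.} Let $\chi(\xi)$ be a cut-off that equals $1$ for $|\xi|\le\log^kT$ and vanishes for $|\xi|\ge2\log^kT$. For a function $F$ on the zone, $\psi F$ solves the linearised equation with source $\psi(\partial_t-\mathcal A)F$. If $F$ and $\nabla F$ are polynomially bounded, the cut-off adds only a negligible source. Thus
\begin{equation}\label{duh}
\chi\psi F(t)=E_{s,t}\big(\chi\psi F(s)\big)+\int_s^tE_{r,t}\big(\chi\psi\,(\partial_r-\mathcal A)F\big)\,\dd r .
\end{equation}
For $F\ge0$, let $[F]$ be the best constant in
\[
\int_s^{t'}E_{r,t'}(\chi\psi F)\,\dd r\le[F]\,\psi(t'),\qquad s\le t'\le t,
\]
for a fixed negligible tolerance. Differentiating the equation for $h$ and using \eqref{Rb}, we find
\[
(\partial_t-\mathcal A)|\nabla^jh|^2\le-2|\nabla^{j+1}h|^2+\Lambda\sum_{1\le i\le j}|\nabla^ih|^2+\Lambda\eta\sum_{1\le i\le j+2}|\nabla^ih|^2 .
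\]
Put $e_j=[\sum_{1\le i\le j}|\nabla^ih|^2]$ and $e_0=0$. Applying \eqref{duh} to $F=|\nabla^jh|^2\ge0$ yields
\[
e_{j+1}\le\Lambda\eta^2+\Lambda e_j+\Lambda\eta\,e_{j+2}.
\]
By induction on $j$, this implies $e_j\le\Lambda\eta^2+\Lambda\eta\,e_{j+1}$. Trivially $e_j\le\Lambda T\eta^2$. We iterate $2/(\kappa\beta)$ times, which is possible if $J$ is large, and obtain
\begin{equation}\label{en}
e_3\le\Lambda\eta^2 .
\end{equation}

\emph{Step 4: the expansions.} Let $h_1=\psi^{-1}E_{s,\cdot}(\chi\psi h(s))$ and $h_2=h-h_1$. By \eqref{Rb}--\eqref{en}, we have $\psi|h_2|\le\Lambda\eta^2\psi$. This proves (ii).

Wherever $\psi$ is not negligible, we thus have $|h_2|\le\Lambda\eta^2$. Interior estimates for $(\partial_t-\mathcal A)h_2=\mathcal R(h)$ give $|\nabla h_2|\le\Lambda\eta^2$ there as well. Apply \eqref{duh} to $h_2^2$ and then to $|\nabla h_2|^2$. The source terms are controlled by \eqref{Rb} and \eqref{en}, so
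\[
[\,|\nabla h_2|^2+|\nabla^2h_2|^2\,]\le\Lambda\eta^4 .
\]
Let $\mathcal R_2$ be the quadratic part of $\mathcal R$. The Cauchy--Schwarz inequality now gives $[\,|\mathcal R(h)-\mathcal R_2(h_1)|\,]\le\Lambda\eta^3$.

In (iii) we have $h(s)=\phi$, so $h_1$ is linear in $\phi$. The difference of the phases is $\int\chi\psi h\,\dd x$, up to a negligible error. Inserting \eqref{duh} proves (iii).
\end{proof}

\section{Barriers on long time intervals}\label{sec:barrier}
We begin the induction step. Fix a large duration $t_*$ and put $T=20t_*$. Assume (P0)--(P3) for all durations up to $T/100$. Set
\[
S=T^{\kappa/20},\qquad K=S^{\alpha/3}=T^a,\qquad N=\log^5T,\qquad A=\epsilon\log T .
\]
Here $\epsilon>0$ is small in terms of $b$ and $\mu_*$. The constant $\gamma$ is chosen after $\epsilon$, and $T$ is large in terms of both. \emph{Grid times} are the integers in $[0,T]$ together with one further fixed real number.

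\subsection{Reference solutions and the good event}
By (P1), the function $r\mapsto\fm_D(t+r)-\fm_D(t)$ is additive on $[0,t]$ up to an error $t^{-\alpha}$. It is continuous, and hence within $Ct^{-\alpha}$ of a linear function. We compare these linear functions on overlapping intervals $[t,2t]$, and use (P1) with $r=0$ to compare different data. This gives numbers $c$ and $o_D$ with
\begin{equation}\label{lin}
|\fm_D(t)-ct-o_D|\le Ct^{-\alpha},\qquad t_0\le t\le T/50 .
\end{equation}
For small $\sigma$, the means on an initial time interval are close to their deterministic values. Hence $|c-c_0|\le1$, $|o_D|\le C$, and $|\fm_D(t)-ct|\le C$ for all $t\le T/50$.

For a grid time $s$, put $D^s=D\oplus(cs-o_D)$. We call $\cS_{s,\cdot}D^s$ a \emph{reference}, and write $u^s_\pm$ when $D=\Psi_\pm$.

Let $H(s,t;y)$ be defined as in (P0), for the time interval $[s,t]$ and the cube $y+\square$, but centred at $c(t-s)$. Let $H(s,t)$ be its maximum over $y$. By comparison, $H$ is subadditive. Its values on non-overlapping intervals are independent. With $\gamma'=\gamma_{T/100}$, statement (P0) gives
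\begin{equation}\label{Hmom}
\E e^{\gamma'H(s,t)}\le T^{2m+1}(1+t-s)^{20m}\quad\text{if }t-s\le T/100,\qquad \E e^{\gamma'H(s,t)}\le T^{C}\quad\text{in general},
\end{equation}
where $C$ does not depend on $\gamma$. We use three notions for time intervals.
\begin{itemize}
\item An interval is \emph{tame} if $H(s,t)\le3A$ for all grid times $s\le t$ in it.
\item An integer interval $[s,t]$ is \emph{bad} if $t-s\le T^\kappa$ and $H(s,t)>A$.
\item An integer interval is \emph{calm} if all events in (P1)--(P3) that depend only on the noise in this interval occur. Here we include all integer translates in space and time, all integer $r$, and all integer durations in $[S,T/100]$.
\end{itemize}
Put $A_0=(2m+10)\gamma^{-1}\log T$. Let $\cG$ be the event that $\mathcal N$ and the following hold.
\begin{itemize}
\item[(G1)] There are at most $N$ non-overlapping intervals that are not calm, and at most $N$ non-overlapping bad intervals.
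\item[(G2)] There is a union $\mathcal B$ of $N$ balls of radius $CS^2$ with this property. If two references start at grid times $s\le s'\le s+S$, then at time $s'+S$ they are within $CS^{-\alpha}$ of each other for $y\notin\mathcal B$.
\item[(G3)] There is a union $\mathcal B'$ of $N$ balls of radius $CT^{2\kappa}$ such that $H(s,t;y)\le A_0$ for all $y\notin\mathcal B'$ and all integers $s,t$ with $0\le t-s\le T^\kappa$.
\end{itemize}

\begin{lemma}\label{lem:G}
We have $\PP(\cG^c)\le\exp(-\log^4T)$. The event $\cG_*=\cG\cap\{[0,T]\text{ is tame}\}$ satisfies $\PP(\cG_*^c)\le T^{C-\gamma\epsilon}$.
\end{lemma}
\begin{proof}
Calmness of $[0,T]$ involves at most $CT^{2m+3}$ events. Each fails with probability at most $S^{-p}=T^{-2m-10}$. So $[0,T]$ is calm with probability at least $1-1/T$. By \eqref{Hmom}, it contains a bad interval with probability at most $1/T$. Restarting at the end of each offending interval and using independence in time proves (G1).

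For (G2), replace the noise near each lattice point $y$ by $\rho*(1_{B(y,S^2)}\mathcal W)$. By Lemma \ref{lem:mom}, this changes the solutions concerned by at most $e^{-S}$ near $y$, except with probability $e^{-S}$. The modified events are independent at distance $3S^2$. By (P1), the expected number of lattice points at which one of them fails is at most $1/T$. Hence $N$ mutually distant failures have probability at most $T^{-N}$.

The proof of (G3) is the same, using balls of radius $T^{2\kappa}$ and (P0). The last claim follows from \eqref{Hmom}.
\end{proof}

\subsection{Cole--Hopf barriers}
Put $\cC^\mu_\tau\phi=\mu^{-1}\log e^{\tau\Delta}e^{\mu\phi}$. We omit the superscript when $\mu=2\mu_*$. If $|\nabla^j\phi|\le C(K'\sqrt\tau)^{-j}$ for $j=1,2,3$ and some $K'\ge1$, then Taylor's theorem gives
\begin{equation}\label{ch}
\cC^\mu_\tau\phi=\phi+\tau\Delta\phi+\mu\tau|\nabla\phi|^2+O(K'^{-3}).
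\end{equation}
Call $\phi$ \emph{admissible} if $|\nabla^j\phi|\le AT^{-2\kappa j}$ for $0\le j\le3$.

\begin{lemma}\label{lem:barrier}
Assume $\cG$. Let $I$ be tame and let $s\in I$ be a grid time. Let $s^*$ be the midpoint of a calm interval of length $S^9$ that lies in $I$ to the right of $s$. Then there is $\tau\asymp s^*-s$ such that, for all $D\in\mathcal D$ and all admissible $\phi$,
\[
\cS_{s,s^*+S}(D^s\oplus\phi)\le u_+^{s^*}(s^*+S)\oplus\big(\cC_\tau\phi+T^{-a/2}\big).
\]
When $\phi=0$, the datum $D^s$ may be changed for $y$ in a ball of radius $S$, provided that it stays between $\Psi_-\oplus(cs-A)$ and $\Psi_+\oplus(cs+A)$.
\end{lemma}
\begin{proof}
Let $\tilde u$ be the solution on the left, and let $\mu=2\mu_*$. We construct integers $s_0<\dots<s_n=s^*$, positive functions $Z_i(y)$ and numbers $e_i$ such that
\begin{equation}\label{state}
\tilde u(s_i+S)\le u_+^{s_i}(s_i+S)\oplus\phi_i,\qquad\phi_i=\mu^{-1}\log Z_i+e_i .
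\end{equation}
If the datum has been changed on a ball, add a concentric ball of radius $S^2$ to $\mathcal B$. Let $Y$ be $e^{6\mu A}$ times a sum of bump functions of width $S^3$, one for each ball, so that $Y\ge e^{6\mu A}$ on $\mathcal B$.

\emph{The schedule.} Start with $s_0=\lceil s\rceil$ and $Z_0=e^{\mu\phi}+Y$. This counts as a gap step.

If $[s_i,s_i+4S]$ is not calm, take a \emph{gap step}:
\[
s_{i+1}=s_i+S,\qquad Z_{i+1}=Z_i+Y .
\]
By (G1) there are at most $CN$ gap steps.

Otherwise take a \emph{regular step}. Let $\ell_i^2$ be $S^6$ plus the time since the last gap step. Choose $r\ge2S$ as large as possible such that $[s_i,s_i+r]$ is calm and
\[
r\le\min\{\ell_i^2T^{-2b}K^{-2},\,T/100\}.
\]
Then put
\[
s_{i+1}=s_i+r-S,\qquad Z_{i+1}=e^{\nu_rr\Delta}Z_i .
\]
Shorten the last steps so as to land on $s^*$. The schedule does not depend on $\phi$, and it has at most $CNT^{2b}K^2\log T\le T^{3b}K^2$ steps.

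If $\epsilon$ is small, then $Z_i\ge T^{-b/10}$ and $|\nabla^jZ_i|\le T^{b/10}\ell_i^{-j}$ for $j\le3$. Hence $|\nabla^j\phi_i|\le(T^b/\ell_i)^j$ for $j=1,2,3$, and the oscillation of $\phi_i$ is at most $\log^2S$. In particular, the error in \eqref{ball} over a time $2S$ is at most $S^{-1}$.

\emph{Gap steps.} By \eqref{state} and \eqref{ball}, we have $\tilde u\le u_+^{s_i}\oplus(\phi_i+S^{-1})$ at time $s_{i+1}+S$. Outside $\mathcal B$, property (G2) lets us replace $u_+^{s_i}$ by $u_+^{s_{i+1}}$ at the cost $CS^{-\alpha}$. On $\mathcal B$ we use tameness instead, which gives $\tilde u\le u_+^{s_{i+1}}\oplus6A$ from time $s_{i+1}$ onwards. So \eqref{state} holds at $i+1$ with $e_{i+1}=e_i+CS^{-\alpha}$. The same argument proves \eqref{state} for $i=0$.

\emph{Regular steps.} By \eqref{state} and \eqref{ball}, at time $s_i+S$ the solution $\tilde u$ lies below the solution started at $s_i$ from $\Psi_+^{s_i}\oplus(\phi_i+S^{-1})$. Apply (P2) with duration $r$ to the latter. Since $\mu_r\le\mu\nu_r$, formula \eqref{ch} gives
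\[
\tilde u(s_i+r)\le u_+^{s_i}(s_i+r)\oplus\big(\cC_{\nu_rr}\phi_i+CT^{4b}K^{-3}\big).
\]
Here we used $r^{-\alpha}\le S^{-\alpha}=K^{-3}$. Now apply (P1) to the references of ages $S,2S,4S,\dots,r$ at time $s_i+r$. Summing the errors replaces $u_+^{s_i}$ by $u_+^{s_{i+1}}$ at the cost $CS^{-\alpha}$. So \eqref{state} holds with $e_{i+1}=e_i+CT^{4b}K^{-3}$.

\emph{Conclusion.} The total error is $e_n\le CT^{7b}K^{-1}$. Let $\tau$ be the sum of the numbers $\nu_rr$, so that $\tau\asymp s^*-s$. No gap step occurs during the last $S^8$ time units. The copies of $Y$ have total mass at most $T^bS^{3m}$, so they contribute at most $CT^bS^{3m-4m}$ to $Z_n$. Hence $\phi_n\le\cC_\tau\phi+T^{-a/2}$.
\end{proof}

\begin{corollary}\label{cor:W}
Assume $\cG$, and let all times below lie in a tame interval.
\begin{enumerate}
\item[(W1)] At time $t$, any two references started before $t-T^\kappa$ are within $T^{-2b}$ of each other. The same holds for the changed data of Lemma \ref{lem:barrier}.
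\item[(W2)] Let $u$ be a reference started at or before time $s$, and let $t\ge s$. There is $\tau\asymp t-s$ such that, for all admissible $\phi$,
\[
\cS_{s,t}(u(s)\oplus\phi)\le u(t)\oplus(\cC_\tau\phi+T^{-2b}).
\]
\item[(W3)] For integers $s\le t-T^\kappa$ and admissible $\phi$, we have the exact bound
\[
\cS_{s,t}(\Psi_+\oplus\phi)\le\Psi_+\oplus\Big(c(t-s)+H(t-T^\kappa,t)+\sup(\cC_\tau\phi)_++C\Big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Since $T^\kappa=S^{20}$, property (G1) provides a calm interval of length $S^9$ in $[t-T^\kappa,t]$. Let $s^*$ be its midpoint. Lemma \ref{lem:barrier} and its mirror image trap each older reference at time $s^*+S$ between $u_-^{s^*}\oplus(-T^{-a/2})$ and $u_+^{s^*}\oplus T^{-a/2}$. By (P1), the references $u_\pm^{s^*}$ are within $CS^{-\alpha}$ of each other at that time. Closeness persists, so (W1) follows, even with the error $CT^{-a/2}$.

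For $t-s\le4T^\kappa$, statement (W2) follows from \eqref{ball}. Otherwise, use (W1) to replace $u(s)$ by a reference of age at most $2T^\kappa$, and use \eqref{ball} to move $\phi$ to its starting time. Then apply Lemma \ref{lem:barrier}, and use \eqref{ball} again between $s^*+S$ and $t$.

Statements (W1) and (W2) give (W3) up to a negligible error. Put $\xi=x-c(t'-s)$ for $t'\in[s,t]$. By tameness and Lemma \ref{lem:speed}(iii), the solution is at most $\delta_0$ for $\xi\ge\Lambda_0$, so the noise does not act there. In this region
\[
e^{-2\lambda(\xi-\Lambda_0)}+e^{\lambda A-\beta_0(t'-s)}e^{-\lambda\xi}
\]
is a supersolution, by the choice of $\lambda$. At time $t$ it is at most $e^{-\lambda\xi}$ for $\xi\ge3\Lambda_0$. For $\xi\le3\Lambda_0$, the negligible error is absorbed by increasing $C$.
\end{proof}

\section{Large excursions}\label{sec:tail}
\begin{proposition}\label{prop:tail}
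If $\gamma$ is large, then \textnormal{(P0)} holds for the duration $t_*$.
\end{proposition}
\begin{proof}
Write $\bar\gamma=\gamma_{t_*}$. We first show that $\E e^{\bar\gamma H(0,t_*)}\le T^{15m}$.

On $\cG$, an integer interval that contains no bad interval is tame. Indeed, suppose that it is tame up to time $t$. Then (W3) with $\phi=0$ gives $H(s,t)\le A+C$ for all $s$, and subadditivity gives $H(s,t+1)\le2A+C\le3A$. Put $t_1=t_*-T^{1/2}$, rounded to an integer.

\emph{Case 1: $\cG$ holds and $[0,t_1]$ contains no bad interval.} By (W3),
\[
H(0,t_*)\le H(t_1-T^\kappa,t_1)+H(t_1,t_*)+C .
\]
By independence and \eqref{Hmom}, this case contributes at most
\[
e^{C\gamma}\,T^{4m+2}\,T^{20m(\kappa+1/2)}\le\tfrac13T^{15m}.
\]

\emph{Case 2: $\cG$ holds and $[0,t_1]$ contains a bad interval.} If the following $T^{10\kappa}$ time units contain another bad interval, pass to that one, and repeat. By (G1) this stops after at most $N$ moves. We obtain a bad interval $[s,s']$ such that $[s',s'']$ is tame, where $s''=s'+T^{10\kappa}\le t_*$.

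Put $h=H(s,s')$ and $h'=\max\{h-A,A_0\}$. By (G3),
\[
\cS_{s,s'}\Psi_+\le\Psi_+\oplus\big(c(s'-s)+h'+\phi\big)
\]
holds exactly for an admissible $\phi\ge0$ that equals $A$ on $\mathcal B'$ and is supported on $N$ balls of radius $T^{3\kappa}$. For $\tau\asymp T^{10\kappa}$ we have
\[
e^{2\mu_*\cC_\tau\phi}\le1+CNT^{2\mu_*\epsilon}\,T^{3\kappa m-5\kappa m}\le2 .
\]
So the top layer of the defect, of height $A$, has healed by time $s''$. By (W3), its mirror image and subadditivity,
\[
H(0,t_*)\le H(0,s)+h'+H(s''-T^\kappa,s'')+H(s'',t_*)+C .
\]
For fixed $(s,s')$, the four random terms are independent. Moreover,
\[
\E[e^{\bar\gamma h'};\,h>A]\le e^{-\bar\gamma A}(1+e^{\bar\gamma A_0})\,\E e^{\bar\gamma h}\le T^{C-\gamma\epsilon}.
\]
Summing over $(s,s')$, this case contributes at most $T^{C'-\gamma\epsilon}$, with $C'$ independent of $\gamma$. This is at most $1$ when $\gamma$ is large.

\emph{Case 3: $\cG$ fails.} We have $1-\bar\gamma/\gamma'\ge1/(C\log^2T)$. By H\"older's inequality, \eqref{Hmom} and Lemma \ref{lem:G}, this case contributes at most $T^C\exp(-C^{-1}\log^2T)\le1$.

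It remains to change the centring and the torus. By (W1), \eqref{Hmom} and Lemma \ref{lem:G}, the mean phase at time $t_*$ of the reference started at $0$ differs by at most $1$ from that of the reference started at $t_*-2T^\kappa$. Hence $|\fm_{\Phi_0}(t_*)-ct_*|\le C$. Finally, $e^{\lambda H(t)}$ is the maximum of $1$ and two exponentially weighted supremum norms. Lemma \ref{lem:mom} therefore transfers the bound to larger tori and to $\R^m$. These steps cost only factors that depend on $\gamma$.
\end{proof}

\section{Linear response and concentration}\label{sec:linear}
A solution is \emph{basic} if it is a reference, or if it starts at a grid time $s$ from $\Psi_\pm^s\oplus\phi$ with $|\phi|\le T^{-b}$. A basic solution is within $T^{-b}$ of a reference. A function is \emph{smooth at scale $\ell$} if $|\nabla^j\phi|\le C\ell^{-j}$ for $0\le j\le J$.

In the next three lemmas we assume $\cG_*$, so that basic solutions are confined. All times are at least one unit after the start of the basic solution concerned.

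\subsection{Linear response}
\begin{lemma}\label{lem:lin}
Let $w$ be basic and let $s\le t$. There is $\tau\asymp t-s$ such that, for all $\phi$ that are smooth at scale $T^{2\kappa}$, the linearisation around $w$ satisfies
\[
|E_{s,t}(\psi\phi)-\psi\,e^{\tau\Delta}\phi|\le\Lambda T^{-b/2}\psi .
\]
If $T^{-C}\le\eta\le T^{-b/2}$, then $\cS_{s,t}(w(s)\oplus\eta\phi)$ is within $\eta T^{-b/3}$ of $w(t)\oplus\eta e^{\tau\Delta}\phi$.
\end{lemma}
\begin{proof}
Take $\eta=T^{-b/2}$ first. Since $\cC_\tau(\eta\phi)=\eta e^{\tau\Delta}\phi+O(\eta^2)$, statement (W2) gives
\[
\cS_{s,t}(w(s)\oplus\eta\phi)\le w(t)\oplus(\eta e^{\tau\Delta}\phi+CT^{-b}).
\]
Proposition \ref{prop:taylor}(ii) turns this into the upper bound for $E_{s,t}(\psi\phi)$. The lower bound follows by replacing $\phi$ with $-\phi$, since $\tau$ does not depend on $\phi$. A second use of Proposition \ref{prop:taylor}(ii) gives the last claim.
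\end{proof}

\begin{lemma}\label{lem:loc}
Let $w$ be basic, let $L\le3\log^2T$, and put $\ell=\sqrt{t-s}+T^{2\kappa}$. Suppose that at time $s$ a solution satisfies $\tilde u\le w\oplus L$ everywhere and $\tilde u\le w$ on $\R\times B(y,\varrho)$, where
\[
\varrho\ge\ell\,(1+LT^{b/2})\log^2T .
\]
Then $\tilde u(t)\le w(t)\oplus T^{-m-10}$ on $\R\times\{y\}$.
\end{lemma}
\begin{proof}
Suppose we know that $\tilde u\le w\oplus L'$ during $[s,t]$ on some ball $B'\subset B(y,\varrho)$. Put $\eta=\min\{L',T^{-b/2}\}$, and let $B(y',3C\ell)\subset B'$. Let $\chi$ be a cut-off that equals $1$ on $B(y',C\ell)$ and vanishes outside $B(y',2C\ell)$. Let $w'$ start at time $s$ from
\[
w(s)\oplus(L'+\eta/4-\eta\chi).
\]
Then $w'(s)\ge\tilde u(s)$ on $B'$. If $C$ is large, Lemma \ref{lem:lin} shows that throughout $[s,t]$ we have $w'\ge w\oplus L'$ on $\partial B(y',3C\ell)$, and $w'\le w\oplus(L'-\eta/2)$ at $y'$.

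By comparison in the cylinder (Lemma \ref{lem:abs}), the bound $L'$ improves to $L'-\eta/2$ when the radius of $B'$ is reduced by $3C\ell$. After $2LT^{b/2}+C\log T$ such reductions it is below $T^{-m-10}$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $u$ be a reference and let $T^{-1}\le e\le T^{-\beta}$. Suppose that a solution $\tilde u$ is within $e$ of $u$ at time $s$, and let $t\ge s+T^{1/4}$. Then $\tilde u(t)$ is within $e(T^{-b/4}+\Lambda e)$ of $u(t)\oplus\phi$, for some $\phi$ with $|\nabla\phi|\le e(t-s)^{-1/3}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:taylor}(i) and (ii), it suffices to show the following. If $\delta$ solves the linearised equation and $|\delta(s+1)|\le\psi$, then
\[
|\delta(t)-\psi\phi|\le T^{-b/3}\psi\qquad\text{for some $\phi$ with }|\nabla\phi|\le C(t-s)^{-1/2}.
\]
Put $t_1=T^{10\kappa}$ and $n=\lceil1/(\kappa\beta)\rceil$. By (G1), the interval $[s+1,s+T^{11\kappa}]$ contains $n$ consecutive calm intervals of length $t_1$.

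Consider the first of them, and let $\eta=t_1^{-2\beta}$. At its midpoint, (W1) shows that $u$ is within $T^{-2b}\ll\eta$ of the reference $u_+$ started at its left end. After a negligible truncation, we may apply (P3) both to $u$ and to $u+\frac14\eta\delta$. At the right end, on each ball of radius $t_1^{1/4}$, the two resulting solutions differ by a constant translation up to an error $2\eta t_1^{-\beta}$. By Proposition \ref{prop:taylor} and a partition of unity,
\[
\delta=\psi\phi_1+\delta_1,\qquad|\delta_1|\le Ct_1^{-\beta}\psi ,
\]
where $\phi_1$ is smooth at scale $t_1^{1/4}\ge T^{2\kappa}$.

Repeat this for $\delta_1$ on the second interval, and so on. After $n$ steps the remainder is at most $T^{-1}\psi$. Propagate each of the $n$ smooth parts to time $t$ by Lemma \ref{lem:lin}. The heat semigroup provides the gradient bound.
\end{proof}

\subsection{Concentration}
We say that an event holds \emph{with high probability} if it fails with probability at most $T^{-p'}$, where $p'$ can be prescribed in advance by taking $\gamma$ large. By Lemma \ref{lem:G}, this applies to $\cG_*$. The next lemma is where $m\ge3$ is essential.

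\begin{lemma}\label{lem:conc}
Let $w$ be a basic solution with deterministic data. Let $F$ be the average of $\vartheta[w(t)]$ over a ball of radius $\varrho=T^{1/20}$. Then $|F-\E F|\le T^{-1/50}$ with high probability.
\end{lemma}
\begin{proof}
Resample $\mathcal W$ on $[n-1,n]\times(y_0+[0,1]^m)$, and let $w'$ and $F'$ be the resulting solution and average. Suppose that $\cG_*$ holds for both noises. With $\tau=\max\{1,t-n\}$, we claim that at time $t$
\begin{equation}\label{infl}
|\vartheta[w]-\vartheta[w']|(y)\le T^{3m\kappa}\tau^{-m/2}\,1_{\{|y-y_0|\le T^{5\kappa}\sqrt\tau\}}+T^{-m-9}.
\end{equation}
For $\tau\le T^{4\kappa}$ this follows from tameness and Lemma \ref{lem:speed}(ii).

At time $n+T^\kappa$, statement (W1) shows that both solutions are within $2T^{-b}$ of $u_+^n$. This reference is the same for both noises. The two solutions also agree outside $B(y_0,T^{2\kappa})$, by Lemma \ref{lem:speed}(ii). By Lemma \ref{lem:loc}, at each time $n+\tau$ with $\tau\ge T^{4\kappa}$ they are within $T^{-m-10}$ of each other outside $B(y_0,C\sqrt\tau\log^2T)$.

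Put $\tau_j=T^{4\kappa+2bj/(3m)}$. Suppose that $w'$ is within $e_j$ of $w$ at time $n+\tau_j$, where $e_0=4T^{-b}$. Then it lies between $w\oplus\pm(e_j\chi_j+T^{-m-10})$, where $\chi_j$ is a bump function of width $\Lambda\sqrt{\tau_j}$. By Lemma \ref{lem:lin}, we may take
\[
e_{j+1}=\Lambda e_j\big((\tau_j/\tau_{j+1})^{m/2}+T^{-b/3}\big)=\Lambda e_j(\tau_j/\tau_{j+1})^{m/2}.
\]
There are boundedly many stages, and closeness persists between them. This proves \eqref{infl}.

Averaging \eqref{infl}, we get
\[
|F-F'|\le CT^{8m\kappa}(\sqrt\tau+\varrho)^{-m}+T^{-m-9}.
\]
For each $n$, the first term is present for at most $CT^{5m\kappa}(\sqrt\tau+\varrho)^m$ values of $y_0$.

By \eqref{Hmom}, we have $\|F-F'\|_{L^{2q}}\le C_q\log T$. So for given $q$ and large $\gamma$, the failure of $\cG_*$ contributes at most $T^{-m-9}$ to $\|F-F'\|_{L^q}$. Now reveal the cubes one at a time. Each martingale increment of $F$ has $L^q$ norm at most $\|F-F'\|_{L^q}$, so Burkholder's inequality gives
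\[
\|F-\E F\|_{L^q}^2\le C_qT^{21m\kappa}\sum_{\tau\ge1}(\sqrt\tau+\varrho)^{-m}+C_qT^{-1}\le C_qT^{21m\kappa}\varrho^{-1}.
\]
The sum converges because $m\ge3$. Thus $\|F-\E F\|_{L^q}\le C_qT^{-0.023}$. Markov's inequality with $q$ large completes the proof.
\end{proof}

\begin{proposition}\label{prop:point}
Let $u$ be a reference. Let $w$ be either another reference, or the basic solution obtained by modulating the datum of $u$ with a deterministic $\phi$ that satisfies $|\nabla\phi|\le T^{-1/2}$. Suppose that both start before $t-T^{1/2}$, and put
\[
\Gamma(y,t)=\E\big(\vartheta[w(t)]-\vartheta[u(t)]\big)(y).
\]
With high probability, $w(t)$ is within $CT^{-1/50}$ of $u(t)\oplus\Gamma(\cdot,t)$.
\end{proposition}
\begin{proof}
By stationarity in $y$ and comparison, $\Gamma$ is Lipschitz in $y$ with constant $T^{-1/2}$. Put $n=\lceil1/b\rceil$ and $t_j=t-(n-j)T^{1/4}$. Assume $\cG_*$, and assume the conclusion of Lemma \ref{lem:conc} for $u$ and $w$, at all times $t_j$ and on all balls centred at lattice points.

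Suppose that $w(t_j)$ is within $e_j$ of $u(t_j)\oplus\Gamma(\cdot,t_j)$. By (W1), or by the bound on $\phi$, we may take $e_0=CT^{-b}$.

Fix a lattice point $y$. On $B(y,T^{0.26})$, the profile $w(t_j)$ is within $e=e_j+T^{-0.24}$ of the constant translate $u(t_j)\oplus\Gamma(y,t_j)$. Truncate $w(t_j)$ so that this holds everywhere. By Lemma \ref{lem:speed}(ii), the truncation does not affect $w(t_{j+1})$ on $B(y,T^{1/20})$.

By Lemma \ref{lem:reg}, on this smaller ball $w(t_{j+1})$ is within $eT^{-b/5}$ of $u(t_{j+1})\oplus L$ for some constant $L$. Averaging the phases over the ball gives
\[
|L-\Gamma(y,t_{j+1})|\le eT^{-b/5}+3T^{-1/50}.
\]
So we may take $e_{j+1}=2e_jT^{-b/5}+4T^{-1/50}$. It follows that $e_n\le CT^{-1/50}$.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}
\subsection{Completion of the induction step}
We now prove (P1)--(P3) for the duration $t_*$. It suffices to prove them on the torus of side $T^2$, at the time $t=t_*-T^{1/200}$, up to negligible errors and with a small polynomial margin. Indeed, \eqref{wait} then gives them at time $t_*$ with additive error $\varepsilon_{t_*}/2$. Lemma \ref{lem:speed}(ii) transfers them to larger tori, and (P1) also to $\R^m$, after the data are cut off at distance $T^2/4$. By Lemma \ref{lem:mom}, the mean phases on these domains differ by at most $e^{-T}$.

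\paragraph{Proof of (P1)} Shift time so that the two solutions start at the grid times $0$ and $r$. Proposition \ref{prop:point} gives the required closeness, with $CT^{-1/50}\ll t_*^{-\alpha}$. On $\cG_*$ it persists up to time $T$. Taking expectations, and using \eqref{Hmom} on the exceptional event, gives the bound on $|\Gamma(t')-\Gamma(t_*)|$.

\paragraph{Proof of (P3)} Apply Lemma \ref{lem:reg} with $e=\eta=t_*^{-2\beta}$ and $s=t_*/2$. On a ball of radius $2t_*^{1/4}$, the distance to a constant translate is at most
\[
\eta\big(T^{-b/4}+\Lambda\eta+CT^{-1/12}\big)\ll\eta\,t_*^{-\beta}.
\]

\paragraph{Proof of (P2)} Write $K'\in[t_*^{3b},t_*]$ for the parameter in (P2). Put $\varrho=T^{b}\sqrt{t_*}$, and let $\chi$ be a radial cut-off that equals $1$ on the unit ball. Consider the test functions
\[
\phi^*(y)=\chi(y/\varrho)\big(\mathbf p\cdot y+\tfrac12y\cdot\mathbf My\big),\qquad|\mathbf p|\le\frac C{K'\sqrt{t_*}},\quad|\mathbf M|\le\frac C{K'^2t_*}.
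\]
Their linear and quadratic parts have $C^J$ norms at most $CT^b/K'$ and $CT^{2b}/K'^2$. In particular, they give rise to basic solutions. Let
\[
V(\phi^*)=\E\big(\vartheta[\cS_{0,t}(\Psi_+\oplus\phi^*)]-\vartheta[\cS_{0,t}\Psi_+]\big)(0).
\]

Use \eqref{ball} to move the modulation to time $1$, and apply Proposition \ref{prop:taylor}(iii) on $\cG_*$. Off $\cG_*$, the difference of the phases is bounded by $\|\phi^*\|_\infty$. So $V$ is the sum of a linear form and a quadratic form, both of norm at most $\Lambda$, up to an error $\Lambda T^{3b}K'^{-3}+T^{-1/3}$.

The functional $V$ is invariant under permutations and reflections of the coordinates. Averaging over this group, we may assume that both forms are invariant. Hence there are numbers $\nu$ and $\mu'$ with
\begin{equation}\label{V}
V(\phi^*)=t_*\nu\operatorname{tr}\mathbf M+t_*\mu'|\mathbf p|^2+O\big(\Lambda T^{3b}K'^{-3}+T^{-1/3}\big).
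\end{equation}
With high probability, Proposition \ref{prop:point} holds simultaneously for all $(\mathbf p,\mathbf M)$ on a grid of mesh $T^{-3}$.

Now let $\phi$ be as in (P2), and assume without loss that $\phi(0)=0$. Choose the grid point nearest to $(\nabla\phi(0),\nabla^2\phi(0))$. Then
\[
\phi\le\phi^*+CT^{3b}K'^{-3}+T^{-1}\qquad\text{on }B(0,\varrho).
\]
By Lemma \ref{lem:loc}, applied from time $1$, the values of $\phi$ outside this ball affect the solution on $B(0,T^{1/100})$ by at most $T^{-m-10}$. Together with Proposition \ref{prop:point} and \eqref{V}, this proves the inequality in (P2) with the coefficients $\nu$ and $\mu'$.

It remains to bound these coefficients. Take $K'=T^{6b}$ and $r=\lfloor t_*K^{-2}\rfloor$. With positive probability, $\cG_*$ holds, $[0,T]$ is calm, and Proposition \ref{prop:point} holds for $\phi^*$. On this event, run the proof of Lemma \ref{lem:barrier} from $\Psi_+\oplus\phi^*$. No gap step is needed. Use regular steps of the fixed duration $r$, and the parameter $\mu=\mu_r/\nu_r$. A final shorter step changes the result by $O(K^{-2})$. We obtain
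\[
V(\phi^*)\le\cC^{\mu}_{\nu_rt_*}\phi^*(0)+CT^{-a/2}
\le t_*\nu_r\operatorname{tr}\mathbf M+t_*\mu_r|\mathbf p|^2+C\big(T^{3b}K'^{-3}+T^{-a/2}\big).
\]
Compare this with \eqref{V}, first for $\mathbf p=0$ and $\mathbf M=\pm K'^{-2}t_*^{-1}I$, and then for $\mathbf M=0$ and $|\mathbf p|=K'^{-1}t_*^{-1/2}$. This gives
\[
|\nu-\nu_r|\le T^{-2b},\qquad\mu'\le\mu_r+T^{-2b}.
\]
Since $r^{-b}\ge2t_*^{-b}$, we conclude that $|\nu-1|\le\frac12-t_*^{-b}$ and $\mu'\le\mu_{t_*}$. So (P2) holds with $\nu_{t_*}=\nu$. \qed

\subsection{The initial scales}
\begin{proof}[Proof of Proposition \ref{prop:ind}]
Fix $\epsilon$ and then $\gamma$ as required above. Consider first $\sigma=0$. The convergence theorem of \cite{FM} and the tail comparison in the proof of (W3) give $H(t)\le C_0$ for all $t$. Put $C_\gamma=e^{2\gamma(C_0+2)}$. We claim that for $t\ge t_0$, with $t_0$ large, (P1)--(P3) hold with $\nu_t=1$ and with all error terms halved.

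Statement (P1) is the exponential convergence to the wave in one dimension.

For (P2), use \eqref{ball} and this convergence up to time $t^{1/10}$. At that time the solution lies below a modulated wave, up to an exponentially small error, which Lemma \ref{lem:abs} absorbs. The function $\Phi_0(x-c_0t-h(y,t))$ is a supersolution whenever
\[
\partial_th=\Delta h+(\mu_*-1)|\nabla h|^2 .
\]
Now apply \eqref{ch}.

For (P3), use Proposition \ref{prop:taylor} around $\Phi_0$. The linear propagator is the product of the heat semigroup in $y$ and the one-dimensional linearised semigroup. The latter converges exponentially to a projection onto $\Phi_0'$. The former leaves an oscillation of order $\eta t^{-1/4}$ on a ball of radius $t^{1/4}$. The quadratic error is $\Lambda\eta^2$, and \eqref{wait} removes the negligible error.

Next, choose $T_0$ so large that the induction step is valid for $t_*\ge T_0$, with $S\ge t_0$. Let $\sigma\to0$ with $T_0$ fixed. By \eqref{ds} and Lemma \ref{lem:speed}(ii), on bounded time intervals the solutions converge in probability to the deterministic ones. This convergence is uniform in $x$, in the data and in the torus, and locally uniform in $y$. By Lemma \ref{lem:mom}, the mean phases converge, as do the weighted norms in (P0), in every $L^q$.

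Since $\varepsilon_t\ge\varepsilon_{T_0}>0$, statements (P0)--(P3) hold for the required durations up to $T_0$ once $\sigma$ is small. Proposition \ref{prop:tail} and the preceding subsection derive them for $t_*\ge T_0$ from the durations up to $t_*/5$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By (P1), there are $c_\sigma$ and $o_D$ such that \eqref{lin} holds for all $t\ge t_0$, with a constant independent of $\sigma$. As $\sigma\to0$, we have $\fm_{\Phi_0}(t)\to c_0t$ for each $t$. Applying \eqref{lin} at two large times shows that $c_\sigma\to c_0$.

Work on $\R^m$ and put $v_t=(\cS_{-t,0}D)\oplus(-c_\sigma t)$. Let $t\le t'\le2t$. By (P1), the profile $v_{t'}$ is $(Ct^{-\alpha},\varepsilon_t)$-close to $v_t$ on $\square$, except with probability $t^{-p}$. The local gradient bound of Lemma \ref{lem:speed}(i) then gives
\begin{equation}\label{cauchy}
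\PP\Big(\sup_{x\in\R,\,y\in\square}|v_{t'}-v_t|>t^{-\alpha/2}\Big)\le Ct^{-p}.
\end{equation}
By (P0), we have $\|H(t)\|_{L^4}\le C\log t$. This controls both the tails in $x$ and the exceptional event, so
\begin{equation}\label{cauchy2}
\big\|\vartheta[v_{t'}](0)-\vartheta[v_t](0)\big\|_{L^2}\le Ct^{-\alpha}.
\end{equation}
Both bounds are summable over dyadic $t$, uniformly in $\sigma$.

For $D=\Phi_0$, estimate \eqref{cauchy} shows that
\[
U(x,y,t)=\lim_{s\to-\infty}(\cS_{s,t}\Phi_0)\big(x+c_\sigma(t-s),y\big)
\]
exists in probability, uniformly in $x$ and locally uniformly in $y$. The field $U$ is adapted, stationary in $(y,t)$ and monotone in $x$, and it has the stated limits. The functions $(\cS_{s,t}\Phi_0)(x-c_\sigma s,y)$ are bounded solutions of \eqref{spde} that converge to $U(x-c_\sigma t,y,t)$. Passing to the limit in the mild formulation proves (i).

Summing \eqref{cauchy} gives (ii) for the datum $\Phi_0$. Now let the datum differ from $\Phi_0$ on a bounded set of $y$. For large $t$, statement (W1) with $T=20t$ applies to it. By Lemma \ref{lem:speed}, the two solutions then differ at time $t$ by at most $t^{-b}$ on any given line, with high probability. This proves (ii) with $\alpha_0=b/2$.

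Summing \eqref{cauchy2} for $D=\Psi_\pm$, and using Lemma \ref{lem:mom} for bounded times, gives (iii) for these two data. The general case follows by comparison.

Finally, let $D=\Phi_0$ and fix $t_1\ge t_0$. For all $t\ge t_1$, the profiles $v_t$ and $v_{t_1}$, and also their phases, differ by at most $Ct_1^{-\alpha/2}$ in $L^2$, uniformly in $\sigma$. For $t\le t_1$, Lemma \ref{lem:mom} and $c_\sigma\to c_0$ show that $v_t\to\Phi_0$ and $\vartheta[v_t]\to0$ in $L^2$, uniformly in $t$. Letting first $\sigma\to0$ and then $t_1\to\infty$ proves (iv), and with it Theorem \ref{thm:intro}. \qed

\begin{thebibliography}{99}\small
\bibitem{AIR} S. Ankirchner, P. Imkeller, G. dos Reis, Classical and variational differentiability of BSDEs with quadratic growth, \emph{Electron. J. Probab.} 12 (2007).
\bibitem{AFK} S. Armstrong, S. Ferguson, T. Kuusi, Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021).
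\bibitem{BS} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).
\bibitem{Bol} E. Bolthausen, A note on the diffusion of directed polymers in a random environment, \emph{Comm. Math. Phys.} 123 (1989).
\bibitem{BH24} M. van den Bosch, H. J. Hupkes, Multidimensional stability of planar travelling waves for stochastically perturbed reaction-diffusion systems, preprint (2024).
\bibitem{BH25} M. van den Bosch, H. J. Hupkes, Local phase tracking and metastability of planar waves in stochastic reaction-diffusion systems, arXiv:2504.09350.
\bibitem{BK} J. Bricmont, A. Kupiainen, Random walks in asymmetric random environments, \emph{Comm. Math. Phys.} 142 (1991).
\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977).
\bibitem{DGRZ} A. Dunlap, Y. Gu, L. Ryzhik, O. Zeitouni, Fluctuations of the solutions to the KPZ equation in dimensions three and higher, \emph{Probab. Theory Related Fields} 176 (2020).
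\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977).
\bibitem{HH} C. H. S. Hamster, H. J. Hupkes, Stability of traveling waves on exponentially long timescales in stochastic reaction-diffusion equations, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020).
\bibitem{IS} J. Z. Imbrie, T. Spencer, Diffusion of directed polymers in a random environment, \emph{J. Stat. Phys.} 52 (1988).
\bibitem{Kap} T. Kapitula, Multidimensional stability of planar travelling waves, \emph{Trans. Amer. Math. Soc.} 349 (1997).
\bibitem{KPZ} M. Kardar, G. Parisi, Y.-C. Zhang, Dynamic scaling of growing interfaces, \emph{Phys. Rev. Lett.} 56 (1986).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS (1968).
\bibitem{LX} C. D. Levermore, J. X. Xin, Multidimensional stability of traveling waves in a bistable reaction-diffusion equation II, \emph{Comm. Partial Differential Equations} 17 (1992).
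\bibitem{MU} J. Magnen, J. Unterberger, The scaling limit of the KPZ equation in space dimension 3 and higher, \emph{J. Stat. Phys.} 171 (2018).
\bibitem{MN} H. Matano, M. Nara, Large time behavior of disturbed planar fronts in the Allen--Cahn equation, \emph{J. Differential Equations} 251 (2011).
\bibitem{dRvW} B. de Rijk, J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832.
\bibitem{RR} J.-M. Roquejoffre, V. Roussier-Michon, Nontrivial large-time behaviour in bistable reaction-diffusion equations, \emph{Ann. Mat. Pura Appl.} 188 (2009).
\bibitem{Sat} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976).
\bibitem{SouZ} P. Souplet, Q. S. Zhang, Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds, \emph{Bull. London Math. Soc.} 38 (2006).
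\bibitem{Sus} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978).
\bibitem{SZ} A.-S. Sznitman, O. Zeitouni, An invariance principle for isotropic diffusions in random environment, \emph{Invent. Math.} 164 (2006).
\bibitem{Xin} J. X. Xin, Multidimensional stability of traveling waves in a bistable reaction-diffusion equation I, \emph{Comm. Partial Differential Equations} 17 (1992).
\end{thebibliography}
\end{document}
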